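\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dual}{\mathbf{T}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Van der Corput sets, rigidity, and weak mixing in abelian groups}
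\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how poorly a weakly mixing system can recur along a subset of a countably infinite abelian group, and prove the following.
\begin{enumerate}[1.]
\item Every set of nice recurrence contains a van der Corput set that is not a set of strong recurrence.
\item There is a sequence whose translates are all simultaneously rigidity sequences and van der Corput sets.
\item For every real $\alpha>1$, some weakly mixing $\Z$-system fails to recur along the integers nearest to the powers of $\alpha$.
\end{enumerate}
The first result answers questions of Bergelson and Lesigne. The second strengthens theorems of Griesmer and Ackelsberg. The third settles, for geometric sequences, a question of Bergelson, del Junco, Lema\'nczyk, and Rosenblatt about lacunary sequences. In the proofs of the first two results, analytic continuation takes over the role of concentration of measure.
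\end{abstract}

\section{Introduction}

Griesmer \cite{gr1} constructed a sequence of integers all of whose translates are both rigidity sequences and sets of recurrence. Ackelsberg \cite{ack} did the same in arbitrary countable abelian groups. In both papers recurrence comes from concentration of measure in Hamming cubes, which is a statement about sets. We show that examples of this kind have the stronger van der Corput property, which is a statement about unitary operators. Our method uses no equidistribution hypothesis, so it also finds such examples inside every set of nice recurrence.

\subsection{Notions of recurrence}

Throughout, $\Gamma$ is a countably infinite discrete abelian group, and a \emph{system} $(X,\B,\mu,(T_g)_{g\in\Gamma})$ is a probability-preserving action of $\Gamma$. We write $\T$ for the unit circle, $\dual$ for the dual group of $\Gamma$, and $\P(\dual)$ for the Borel probability measures on $\dual$. For $\sigma\in\P(\dual)$, put $\hat\sigma(g)=\int\chi(g)\,d\sigma(\chi)$. Limits along a set $R$ are taken as $r\in R$ leaves every finite set. A $\limsup$ along a finite set is $0$.

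\begin{definition}
A set $R\subseteq\Gamma$ is a set of
\begin{enumerate}[(1)]
\item \emph{recurrence} if $\mu(A\cap T_r^{-1}A)>0$ for some $r\in R\setminus\{0\}$,
\item \emph{strong recurrence} if $\limsup_{r\in R}\mu(A\cap T_r^{-1}A)>0$,
\item \emph{nice recurrence} if $\limsup_{r\in R}\mu(A\cap T_r^{-1}A)\ge\mu(A)^2$,
\end{enumerate}
in each case for all systems and all $A$ with $\mu(A)>0$. It is
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item a \emph{van der Corput (vdC) set} if $\hat\sigma(r)\ne0$ for some $r\in R\setminus\{0\}$,
\item an \emph{enhanced vdC set} if $\limsup_{r\in R}|\hat\sigma(r)|>0$,
\end{enumerate}
in each case for all $\sigma\in\P(\dual)$ with $\sigma(\{1\})>0$.
\end{definition}

For $R\subseteq\N$, condition (4) says that a real sequence $(x_n)$ is uniformly distributed mod $1$ whenever all the sequences $(x_{n+r}-x_n)_n$, $r\in R$, are \cite{kmf,ruzsa}. See \cite{bl,rm} for other groups and \cite{bl} for the corresponding description of (5). Infinite difference sets, the squares, and the shifted primes $\{p-1\}$ are sets of nice recurrence, and so is $\Gamma$ itself. The known implications (see \cite{bl,fr}) are
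\begin{equation}\label{eq: diagram}
\text{nice recurrence}\ \Longrightarrow\ \text{enhanced vdC}\ \Longrightarrow\
\left\{\begin{array}{c}\text{vdC}\\ \text{strong recurrence}\end{array}\right\}
\ \Longrightarrow\ \text{recurrence}.
\end{equation}

\subsection{Van der Corput sets and strong recurrence}

Bourgain \cite{bourgain} found a set of recurrence in $\Z$ that is not vdC, and Forrest \cite{forrest} found one that is not a set of strong recurrence. Bergelson and Lesigne \cite[Section 3]{bl} asked whether every vdC set is enhanced, and whether either of the two bracketed properties in \eqref{eq: diagram} implies the other. Mountakis \cite{mountakis} proved that strong recurrence does not imply the vdC property. To our knowledge the rest of these questions has remained open. We answer it in every group, and in a hereditary form.

\begin{main}\label{thm: A}
Let $S\subseteq\Gamma$ be a set of nice recurrence.
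\begin{enumerate}[(1)]
\item $S$ contains a vdC set $R$ that is not a set of strong recurrence. In fact, there are a weakly mixing system and a set $A$ with $\mu(A)=1/3$ such that $\mu(A\cap T_r^{-1}A)\to0$ along $R$.
\item $S$ contains an enhanced vdC set that is not a set of nice recurrence.
\end{enumerate}
\end{main}

\begin{corollary}\label{cor: diagram}
For subsets of $\Z$, the only implications between two of the five properties are those that follow from \eqref{eq: diagram}. Moreover, a vdC set of strong recurrence need not be an enhanced vdC set.
\end{corollary}

The closest hereditary result is due to Griesmer \cite{gr2}: a set \emph{all of whose translates} are sets of recurrence contains another such set, no translate of which is a set of strong recurrence. That hypothesis excludes the squares and the shifted primes, and the conclusion concerns ordinary recurrence. We do not know whether an arbitrary set of recurrence contains a set of recurrence that is not one of strong recurrence.

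\subsection{Van der Corput sets and rigidity}

A sequence $(r_n)_{n\in\N}$ is a \emph{rigidity sequence} if some weakly mixing system satisfies $\|f\circ T_{r_n}-f\|_2\to0$ for all $f\in L^2(\mu)$. We apply the term to an infinite set by enumerating it without repetition.

\begin{main}\label{thm: B}
\begin{enumerate}[(1)]
\item There is a set $R\subseteq\Gamma$ such that, for every $t\in\Gamma$, the set $R-t$ is a rigidity sequence and a vdC set, but not a set of strong recurrence.
\item If $\Gamma$ is torsion-free or has prime exponent, then every set of nice recurrence contains a vdC set all of whose translates are rigidity sequences.
\end{enumerate}
\end{main}

Part (1) contains the theorems of \cite{gr1,ack} quoted at the outset. Part (2) applies to $\Z^d$ and $\F_p[t]$. It gives, for instance, a vdC set of perfect squares with all translates rigid.

\subsection{Weak mixing and non-recurrence}

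Every rigidity sequence of a non-atomic ergodic system is also rigid for a weakly mixing one (see \cite{ack} and the references there). Much less is known about transferring non-recurrence in this way. A lacunary set of integers always fails to be recurrent for some rotation \cite{pollington}. Bergelson, del Junco, Lema\'nczyk, and Rosenblatt \cite{bdlr} asked whether it fails to be recurrent for some weakly mixing system. Grivaux \cite{grivaux} proved this when $r_{k+1}/r_k\to\infty$ and when $r_k\mid r_{k+1}$; see \cite{liu} for related work on multiplicative semigroups.

The integers nearest to $\alpha^k$ are a natural test case. They form a rigidity sequence when $\alpha$ is a Pisot--Vijayaraghavan number, and it is asked in \cite{ack} whether this happens for any other $\alpha$. For non-recurrence, no condition on $\alpha$ is needed.

\begin{main}\label{thm: C}
Let $\alpha>1$ and $\lambda>0$ be real, and let $(r_k)_{k\in\N}$ be positive integers with $\sup_k|r_k-\lambda\alpha^k|<\infty$. Then there are a weakly mixing $\Z$-system and a set $A$ with $\mu(A)>0$ such that $\mu(A\cap T^{-r_k}A)=0$ for every $k$.
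\end{main}

The proof uses the self-similarity of geometric sequences and does not settle the question for all lacunary sequences.

\subsection{Structure of the paper}

Section \ref{sec: prelim} collects preliminaries. In Section \ref{sec: balls} we show that suitable Hamming balls cut vdC sets out of any set of nice recurrence. Theorems \ref{thm: A} and \ref{thm: B} are deduced in Section \ref{sec: AB}. Section \ref{sec: C}, which can be read independently, proves Theorem \ref{thm: C}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Gaussian systems}

Each $\sigma\in\P(\dual)$ determines a \emph{Gaussian system}, generated by a circularly symmetric complex Gaussian process $(G\circ T_g)_{g\in\Gamma}$ with $\int\overline G\cdot G\circ T_g\,d\mu=\hat\sigma(g)$. This system is weakly mixing when $\sigma$ is continuous, and it is rigid along $(r_n)$ when $\hat\sigma(r_n)\to1$ (see \cite[Section 2.3]{ack}).

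\begin{lemma}\label{lem: Gauss}
Let $\sigma\in\P(\dual)$ and $R\subseteq\Gamma$.
\begin{enumerate}[(1)]
\item If $\Re\hat\sigma(r)\le-c<0$ for all but finitely many $r\in R$, then $R$ is not a set of nice recurrence.
\item If $\hat\sigma(r)\to\zeta$ along $R$, where $\zeta\in\T$ and $\Re\zeta\le-1/2$, then the Gaussian system has a set $A$ with $\mu(A)=1/3$ and $\mu(A\cap T_r^{-1}A)\to0$ along $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $A=\{\Re G>0\}$ has measure $1/2$, and Sheppard's formula gives $\mu(A\cap T_r^{-1}A)=\frac14+\frac1{2\pi}\arcsin\Re\hat\sigma(r)$.

(2) We have $\|G\circ T_r-\zeta G\|_2^2=2-2\Re(\overline\zeta\hat\sigma(r))\to0$. Let $A=\{|\arg G|<\pi/3\}$. Then $T_r^{-1}A$ converges in measure to $\{|\arg(\zeta G)|<\pi/3\}$. This set is disjoint from $A$ because $|\arg\zeta|\ge2\pi/3$.
\end{proof}

\subsection{Van der Corput sets}

For $\delta,\eta>0$, call $F\subseteq\Gamma$ a \emph{$(\delta,\eta)$-vdC set} if every $\sigma\in\P(\dual)$ with $\sigma(\{1\})\ge\delta$ satisfies $|\hat\sigma(r)|\ge\eta$ for some $r\in F\setminus\{0\}$. The following facts are standard (compare \cite{bl}).

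\begin{lemma}\label{lem: basic}
\begin{enumerate}[(1)]
\item $R$ is vdC if and only if, for each $\delta>0$, it contains a finite $(\delta,\eta)$-vdC set for some $\eta>0$.
\item If $R_1\cup R_2$ is vdC, then so is $R_1$ or $R_2$. The same holds for enhanced vdC sets. Both classes are closed under $R\mapsto-R$, and neither contains a finite set.
\item If $\pi:\Gamma\to\Gamma'$ is a surjective homomorphism and $V\subseteq\Gamma'$ is vdC, then $\pi^{-1}(V)$ is vdC.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $R$ is vdC, then the weak-$*$ compact set $\{\sigma:\sigma(\{1\})\ge\delta\}$ is covered by the open sets $\{\sigma:|\hat\sigma(r)|>1/n\}$ with $r\in R\setminus\{0\}$ and $n\in\N$. Take a finite subcover. The converse is clear.

(2) If $\sigma_i$ shows that $R_i$ lacks one of the properties, then $\sigma_1*\sigma_2$ shows the same for $R_1\cup R_2$. Next, $|\hat\sigma(-r)|=|\hat\sigma(r)|$. Finally, given $r\ne0$, pick $\chi$ with $\chi(r)\ne1$. Then $0$ is a convex combination of $1,\chi(r),\chi(r)^2,\dots$ with positive weight on the first term, so $\{r\}$ is not vdC.

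(3) Suppose $\hat\sigma=0$ on $\pi^{-1}(V)\setminus\{0\}$. Average over cosets of $\ker\pi$ along a F{\o}lner sequence. This shows that the restriction of $\sigma$ to $(\ker\pi)^\perp\simeq\hat{\Gamma'}$ has Fourier transform zero on $V\setminus\{0\}$. Hence $\sigma(\{1\})=0$.
\end{proof}

\subsection{Sets of nice recurrence}

For $k\in\Z$, let $\Gamma[k]=\{g\in\Gamma:kg=0\}$, so that $\Gamma[0]=\Gamma$. Write $\tilde S=S\cup(-S)$. A \emph{weight} is a finitely supported probability measure $w$ on $\Gamma\setminus\{0\}$ with $w(-r)=w(r)$. Its transform $\hat w(\chi)=\sum_rw(r)\chi(r)$ is real.

\begin{lemma}\label{lem: weights}
Let $S$ be a set of nice recurrence. There are $q\in\{0,2,3,\dots\}$ and weights $(w_i)_{i\in\N}$ supported in $\tilde S\cap\Gamma[q]$ such that
\begin{enumerate}[(i)]
\item $\hat w_i\ge-\tau_i$ on $\dual$, where $0<\tau_i\to0$;
\item $w_i(\Gamma[k])\to0$ for every $k\in\Z\setminus q\Z$;
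\item each finite set meets the support of only finitely many $w_i$.
\end{enumerate}
If $\Gamma[k]$ is finite for all $k\ge1$, or if $\Gamma$ has prime exponent, then $\Gamma[q]=\Gamma$.
\end{lemma}

Properties (i) and (iii) are a dual form of the fact that sets of nice recurrence are ``nice vdC sets'' \cite{fr}.

\begin{proof}
Let $F\ni0$ be finite and symmetric, and let $\tau>0$. Suppose no weight on $\tilde S\setminus F$ has its transform in the open convex set $O=\{h\in C(\dual;\R):\min h>-\tau\}$. By the Hahn--Banach theorem, some nonzero real measure $\sigma$ satisfies $\int\hat w\,d\sigma\le\int h\,d\sigma$ for all these weights and all $h\in O$. Since $O$ is closed under adding nonnegative functions, $\sigma$ is positive, and we may normalize it. Then $\Re\hat\sigma\le-\tau$ on $S\setminus F$, contrary to Lemma \ref{lem: Gauss}(1). Thus there are weights on $\tilde S$ satisfying (i) and (iii).

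If $w_i(\Gamma[k])\to0$ for all $k\ge1$, take $q=0$. Otherwise let $q\ge2$ be the least positive integer for which this fails, and pass to a subsequence with $w_i(\Gamma[q])\ge c>0$. The transform of $w_i|_{\Gamma[q]}$ is the average of $\hat w_i$ over cosets of $\Gamma[q]^\perp$. So the normalized restrictions satisfy (i) with $\tau_i/c$. They satisfy (ii) because $\Gamma[k]\cap\Gamma[q]=\Gamma[\gcd(k,q)]$ and $q$ is minimal.

If every $\Gamma[k]$, $k\ge1$, is finite, then (iii) forces $q=0$. If $\Gamma$ has prime exponent $p$, then (ii) forces $q=p$.
\end{proof}

\section{Hamming balls and the van der Corput property}\label{sec: balls}

Fix a set of nice recurrence $S$, and let $q$ and $(w_i)$ be as in Lemma \ref{lem: weights}. Put $\Lambda=\{z\in\T:z^q=1\}$, so that $\Lambda=\T$ when $q=0$. The characters of $\Lambda^m$ are the monomials $y^k=\prod_jy_j^{k_j}$ with $k\in(\Z/q\Z)^m$. We write $dy$ for Haar probability measure on $\Lambda^m$, and
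\[
\rho(y,z)=\frac1m\sum_{j=1}^m|y_j-z_j|,\qquad B(z,\ep)=\{y\in\Lambda^m:\rho(y,z)<\ep\}.
\]
A tuple $\chi\in\dual^m$ maps $r\in\Gamma[q]$ to $\chi(r)=(\chi_1(r),\dots,\chi_m(r))\in\Lambda^m$.

Pulling back Hamming balls under such maps is the method of K\v r\'\i\v z \cite{kriz}, Forrest \cite{forrest}, and Griesmer \cite{gr1}. Our main technical result is the following. It is essential that $\eta$ does not depend on $m$.

\begin{proposition}\label{prop: balls}
Given $\delta,\ep\in(0,1)$, there are $\eta=\eta(\delta,\ep)>0$ and $M=M(\delta,\ep)$ with the following property. Let $m\ge M$, let $U\subseteq\dual^m$ be nonempty and open, and let $F_0\subseteq\Gamma$ be finite. Then there are $\chi\in U$ and a finite set $F\subseteq(\tilde S\cap\Gamma[q])\setminus F_0$ such that
\[
\{r\in F:\chi(r)\in B(z,\ep)\}
\]
is a $(\delta,\eta)$-vdC set for every $z\in\Lambda^m$.
\end{proposition}

\subsection{Analytic continuation}

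We first treat the model group $\Lambda^m$. Continuing a noise parameter into the complex plane is a device used, for example, in population recovery \cite{ms}. For a different spectral approach to Hamming balls, see the proof of Kleitman's theorem in \cite{hkp}.

\begin{lemma}\label{lem: continuation}
Given $\delta,\ep\in(0,1)$, there are $\eta>0$ and $M$ with the following property. If $m\ge M$ and $g(y)=\sum_ka_ky^k$ is a function on $\Lambda^m$ with $\sum_k|a_k|\le1$ and $|a_0|\ge\delta$, then $\sup_{B(z,\ep)}|g|\ge2\eta$ for every $z\in\Lambda^m$.
\end{lemma}
\begin{proof}
Consider the holomorphic functions $\Phi$ on the open unit disc with $|\Phi|\le1$ and $|\Phi(0)|\ge\delta$. They form a compact family by Montel's theorem, and none of them vanishes identically on $J=[1-\ep/4,1-\ep/8]$. So there is $\eta>0$ such that $\max_J|\Phi|\ge3\eta$ for all of them. Let $M=4/(\ep\eta)$.

Given $g$ and $z$, let $|k|$ be the number of nonzero coordinates of $k$, and put
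\[
\Phi(t)=\sum_ka_kz^kt^{|k|}.
\]
This function belongs to the family, so $|\Phi(t)|\ge3\eta$ for some $t\in J$. Form a random point $Y\in\Lambda^m$ by treating the coordinates of $z$ independently: each is kept with probability $t$, and is otherwise replaced by a Haar random element of $\Lambda$. Then $\mathbb E[Y^k]=z^kt^{|k|}$, so $\mathbb E[g(Y)]=\Phi(t)$.

The number $N$ of replaced coordinates has mean and variance at most $\ep m/4$. By Chebyshev's inequality, $\Prob(N\ge\ep m/2)\le4/(\ep m)\le\eta$. Outside this event, $\rho(Y,z)\le2N/m<\ep$. Since $|g|\le1$, we get $3\eta\le\sup_{B(z,\ep)}|g|+\eta$.
\end{proof}

\subsection{Transference}

We now pass from $\Lambda^m$ to $S$. The difficulty is that the measure $\sigma$ being tested may depend on $\chi$. The positivity in Lemma \ref{lem: weights}(i) controls all $\sigma$ at once.

\begin{proof}[Proof of Proposition \ref{prop: balls}]
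Take $\eta$ and $M$ from Lemma \ref{lem: continuation}. For $\chi\in\dual^m$ and $k\in\Z^m$, write $\chi^k=\prod_j\chi_j^{k_j}\in\dual$.

\begin{claim}
There are $\chi^{(i)}\in U$ such that the image of $w_i$ under $r\mapsto\chi^{(i)}(r)$ converges weak-$*$ to $dy$.
\end{claim}
\begin{proof}[Proof of Claim]
If $k\in\Z^m\setminus(q\Z)^m$, then property (ii) gives
\[
\int_{\dual^m}\hat w_i(\chi^k)\,d\chi=w_i\big(\Gamma[k_1]\cap\dots\cap\Gamma[k_m]\big)\longrightarrow0.
\]
The integrand is at least $-\tau_i$, so it tends to $0$ in $L^1(\dual^m)$. List these vectors as $k(1),k(2),\dots$, and put $h_i(\chi)=\sum_l2^{-l}|\hat w_i(\chi^{k(l)})|$. Then $h_i\to0$ in $L^1$. As $U$ has positive Haar measure, we can choose $\chi^{(i)}\in U$ with $h_i(\chi^{(i)})\to0$. Every nontrivial Fourier coefficient of the image measure then tends to $0$.
\end{proof}

We show that $\chi=\chi^{(i)}$ and $F=\operatorname{supp}w_i$ work for all large $i$. By property (iii), $F$ eventually avoids $F_0$. Suppose that for infinitely many $i$ there are $z_i\in\Lambda^m$ and $\sigma_i\in\P(\dual)$ with $\sigma_i(\{1\})\ge\delta$ and
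\begin{equation}\label{eq: small}
|\hat\sigma_i(r)|<\eta\quad\text{whenever } w_i(r)>0\text{ and }\chi^{(i)}(r)\in B(z_i,\ep).
\end{equation}
Define complex measures $\nu_i$ on $\Lambda^m$ by
\[
\int h\,d\nu_i=\sum_rw_i(r)\,\hat\sigma_i(r)\,h\big(\chi^{(i)}(r)\big).
\]
After passing to a subsequence, $z_i\to z$ and $\nu_i\to\nu$ weak-$*$.

Since $|\hat\sigma_i|\le1$, the Claim gives $|\int h\,d\nu|\le\int|h|\,dy$ for all continuous $h$. Thus $d\nu=g\,dy$ with $\|g\|_\infty\le1$. If $h$ has compact support in $B(z,\ep)$, then its support lies in $B(z_i,\ep)$ for large $i$, and \eqref{eq: small} gives $|\int h\,d\nu|\le\eta\int|h|\,dy$. Therefore
\begin{equation}\label{eq: g small}
|g|\le\eta\quad\text{almost everywhere on }B(z,\ep).
\end{equation}

On the other hand, for every $k\in\Z^m$,
\[
\int y^k\,d\nu_i=\int_\dual\hat w_i\big(\theta\cdot(\chi^{(i)})^k\big)\,d\sigma_i(\theta)\ge-\tau_i.
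\]
For $k=0$ the bound improves to $\delta-\tau_i$, because $\hat w_i(1)=1$. So the Fourier coefficients $a_k$ of $g$ are nonnegative, and $a_0\ge\delta$. It follows that $\sum_ka_k\le\|g\|_\infty\le1$: evaluate $g$ at the identity if $\Lambda$ is finite, and evaluate its Fej\'er means there if $\Lambda=\T$. Hence $g$ agrees almost everywhere with the continuous function $\sum_ka_ky^k$. Now \eqref{eq: g small} contradicts Lemma \ref{lem: continuation}.
\end{proof}

\section{Rigid van der Corput sets}\label{sec: AB}

\subsection{A family of characters}

We keep $S$, $q$, and $\Lambda$ from Section \ref{sec: balls}. The next theorem replaces the perfect Kronecker sets used in \cite{gr1,ack}.

\begin{theorem}\label{thm: family}
There is a Borel injection $u\mapsto\xi_u$ from $[0,1)$ to $\dual$ such that, for every measurable $f:[0,1)\to\Lambda$ and every $\ep>0$,
\[
\tilde S(f,\ep):=\left\{r\in\tilde S:\int_0^1|\xi_u(r)-f(u)|\,du<\ep\right\}
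\]
is an enhanced vdC set.
\end{theorem}
\begin{proof}
Fix a metric on $\dual$. Let $(\delta_n,\ep_n)_{n\ge1}$ list every pair of rationals in $(0,1)$ infinitely often. Choose integers $1=m_0<m_1<\cdots$ with $m_{n-1}\mid m_n$ and $m_n\ge M(\delta_n,\ep_n)$. Put $I_{n,j}=[(j-1)/m_n,j/m_n)$. We construct tuples $\chi_n\in\dual^{m_n}$, pairwise disjoint finite sets $F_n$, and open sets $V_{n,j}\ni\chi_{n,j}$, starting from $V_{0,1}=\dual$, such that for $n\ge1$:
\begin{enumerate}[(a)]
\item $(\chi_n,F_n)$ satisfies the conclusion of Proposition \ref{prop: balls} for $(\delta_n,\ep_n)$;
\item the sets $\overline V_{n,j}$, $1\le j\le m_n$, are disjoint and have diameter less than $1/n$, and $\overline V_{n,j}\subseteq V_{n-1,j'}$ when $I_{n,j}\subseteq I_{n-1,j'}$;
\item $|\theta(r)-\chi_{n,j}(r)|<\ep_n$ for all $\theta\in\overline V_{n,j}$ and $r\in F_n$.
\end{enumerate}
Since $\dual$ has no isolated points, at step $n$ we can pick disjoint nonempty open sets $U_j$ inside the appropriate sets $V_{n-1,j'}$. Apply Proposition \ref{prop: balls} with $U=\prod_jU_j$, avoiding $F_1\cup\dots\cup F_{n-1}$. Then let $V_{n,j}$ be a sufficiently small neighborhood of $\chi_{n,j}$.

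Let $\xi_u$ be the unique point lying in all the sets $\overline V_{n,j}$ with $u\in I_{n,j}$. The map $u\mapsto\xi_u$ is a uniform limit of step functions, and it is injective by (b).

Now fix $f$ and rationals $\delta,\ep\in(0,1)$. For all large $n$ there is $z\in\Lambda^{m_n}$ such that the function equal to $z_j$ on $I_{n,j}$ is within $\ep$ of $f$ in $L^1$. (Take $z_j$ to be a point of $\Lambda$ nearest to the mean of $f$ on $I_{n,j}$.) If also $(\delta_n,\ep_n)=(\delta,\ep)$, then (c) gives
\[
\{r\in F_n:\chi_n(r)\in B(z,\ep)\}\subseteq\tilde S(f,3\ep).
\]
So $\tilde S(f,3\ep)$ contains infinitely many disjoint $(\delta,\eta(\delta,\ep))$-vdC sets. As $\delta$ is arbitrary, it is an enhanced vdC set.
\end{proof}

Letting $\ep\to0$ preserves the vdC property, though not its enhanced form.

\begin{lemma}\label{lem: diagonal}
Let $R_1\supseteq R_2\supseteq\cdots$ and $\Delta$ be subsets of $\Gamma$ such that $R_n-t$ is vdC for all $n\in\N$ and $t\in\Delta$. Then there is $R\subseteq R_1$ such that $R\setminus R_n$ is finite for every $n$, and $R-t$ is vdC for every $t\in\Delta$.
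\end{lemma}
\begin{proof}
Exhaust $\Delta$ by increasing finite sets $\Delta_n$. By Lemma \ref{lem: basic}(1), there are a finite set $R_n'\subseteq R_n$ and $\eta_n>0$ such that $R_n'-t$ is $(1/n,\eta_n)$-vdC for every $t\in\Delta_n$. Take $R=\bigcup_nR_n'$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm: A} and \ref{thm: B}}

Choose $\zeta\in\Lambda$ with $\Re\zeta\le-1/2$. One can take $-1$ if $q$ is even or zero, and $e^{\pi i(q-1)/q}$ if $q$ is odd. As in \cite{gr1,ack}, we reserve a separate piece of the family $(\xi_u)$ for each translate. Partition $[0,1)$ into intervals $I_{t,\omega}$ of positive length, indexed by $(t,\omega)\in\Gamma[q]\times\{1,\zeta\}$, and define
\[
f(u)=\omega\,\xi_u(t)\in\Lambda\qquad(u\in I_{t,\omega}).
\]
Let $\sigma_{t,\omega}$ be the law of $\xi_u$ for $u$ uniform in $I_{t,\omega}$. It is continuous because $\xi$ is injective. For every $r\in\Gamma$,
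\begin{equation}\label{eq: limit}
|\hat\sigma_{t,\omega}(r-t)-\omega|\le\frac1{|I_{t,\omega}|}\int_0^1|\xi_u(r)-f(u)|\,du.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm: A}(1) and \ref{thm: B}(2)]
Apply Lemma \ref{lem: diagonal} with $R_n=\tilde S(f,1/n)$ and $\Delta=\{0\}$ to obtain a vdC set $R'\subseteq\tilde S$. By \eqref{eq: limit}, $\hat\sigma_{t,\omega}\to\omega$ along $R'-t$ for each $t\in\Gamma[q]$. Taking $\omega=1$ shows that $R'-t$ is a rigidity sequence. Taking $\omega=\zeta$ and using Lemma \ref{lem: Gauss}(2), we get a weakly mixing system and a set $A$ of measure $1/3$ with $\mu(A\cap T_r^{-1}A)\to0$ along $R'-t$.

These properties, for all $t\in\Gamma[q]$, pass to $-R'$ and to infinite subsets. By Lemma \ref{lem: basic}(2), one of $R'\cap S$ and $(-R')\cap S$ is vdC. Call it $R$. The case $t=0$ gives Theorem \ref{thm: A}(1). Under the hypothesis of Theorem \ref{thm: B}(2) we have $\Gamma[q]=\Gamma$, so that statement follows too.
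\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}(2)]
Let $\sigma$ be the law of $\xi_u$ for $u$ uniform in $[0,1)$, and let $E=\tilde S(\zeta,1/4)$, with $\zeta$ regarded as a constant function. Then $\Re\hat\sigma\le-1/4$ on $E\cup(-E)$. One of $E\cap S$ and $(-E)\cap S$ is an enhanced vdC set. By Lemma \ref{lem: Gauss}(1), neither is a set of nice recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}(1)]
There is a surjection $\pi:\Gamma\to\Gamma'$, where $\Gamma'$ is either $\bigoplus_{n=1}^\infty\F_p$ or an infinite subgroup of $\T$. Indeed, if $\Gamma$ has finite exponent, it is an infinite direct sum of cyclic groups of bounded order, and the first case occurs. Otherwise some character has infinite image. For if not, $\dual$ would be a compact torsion group, so $\dual$ and hence $\Gamma$ would have finite exponent by the Baire category theorem.

Carry out the construction above in the discrete group $\Gamma'$, with $S=\Gamma'$. By Lemma \ref{lem: weights}, $\Gamma'[q]=\Gamma'$. For $s\in\Gamma'$, the function $f_s(u)=f(u)\overline{\xi_u(s)}$ takes values in $\Lambda$, and
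\[
\tilde S(f,\ep)-s=\tilde S(f_s,\ep).
\]
By Theorem \ref{thm: family} and Lemma \ref{lem: basic}(3), every translate of $R_n=\pi^{-1}(\tilde S(f,1/n))$ is vdC. Apply Lemma \ref{lem: diagonal} with $\Delta=\Gamma$ to obtain a set $R$ all of whose translates are vdC. Regard the measures $\sigma_{\pi(t),\omega}$ as continuous measures on $\dual\supseteq\hat{\Gamma'}$. By \eqref{eq: limit}, their transforms tend to $\omega$ along $R-t$. As before, $R-t$ is a rigidity sequence and is not a set of strong recurrence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: diagram}]
Let $R_1\subseteq\Z$ be a vdC set that is not a set of strong recurrence. Let $R_2$ be a set of strong recurrence that is not vdC \cite{mountakis}. These two sets and Theorem \ref{thm: A}(2) rule out every implication that does not follow from \eqref{eq: diagram}. The union $R_1\cup R_2$ is both vdC and a set of strong recurrence. Neither part is an enhanced vdC set, so by Lemma \ref{lem: basic}(2) the union is not one either.
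\end{proof}

\section{Non-recurrence along geometric sequences}\label{sec: C}

In this section $\Gamma=\Z$.

\subsection{Poisson suspensions}

Let $Q$ be an invertible measure-preserving map of a standard $\sigma$-finite space $(Y,\nu)$. Call it \emph{null} if it has no invariant set of finite positive measure. Its \emph{Poisson suspension} is the induced action on the Poisson point process of intensity $\nu$. The Poisson suspension of a null system is weakly mixing (see \cite{roy}).

\begin{proposition}\label{prop: Poisson}
Suppose $R\subseteq\N$ is not a set of recurrence. Suppose also that some null system $(Y,\nu,Q)$ has a set $D$ with $0<\nu(D)<\infty$ and $\nu(\bigcup_{r\in R}Q^rD)<\infty$. Then there are a weakly mixing system and a set $A$ of positive measure with $\mu(A\cap T^{-r}A)=0$ for all $r\in R$.
\end{proposition}
\begin{proof}
Choose a system $(X_0,\mu_0,T_0)$ and a set $B$ with $\mu_0(B)>0$ and $\mu_0(B\cap T_0^rB)=0$ for all $r\in R$. The product $Q\times T_0$ is null, since integrating an invariant set of finite measure over $X_0$ gives an invariant integrable function on $Y$. The sets
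\[
D'=D\times B\qquad\text{and}\qquad E=\bigcup_{r\in R}(Q\times T_0)^rD'
\]
have finite measure and are essentially disjoint. In the Poisson suspension of the product, let $A$ be the event that there is a point in $D'$ and no point in $E$. This event has positive probability. For $r\in R$, every configuration in $T^rA$ has a point in $E$, so $A\cap T^rA=\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: C}}

The set $R=\{r_k:k\in\N\}$ is lacunary. By \cite{pollington}, there is $\beta\in\R$ such that the numbers $r\beta$, $r\in R$, stay a positive distance from $\Z$. Thus $R$ is not a set of recurrence, and it remains to construct the null system.

We start from a self-similar measure of small entropy, which changes by a bounded factor under translation by $\lambda\alpha^k$. We average its magnifications, as in \cite{furstenberg}. We then pass to the region under its graph to get an invariant measure. The last step is a version of the Maharam extension; compare its use with Poisson suspensions in \cite{ar}.

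Let $(x_k)_{k\in\Z}$ be independent integer random variables with $\Prob(x_k=j)$ proportional to $a^{|j|}$. Take $a\in(0,1)$ so small that their common Shannon entropy $h$ is at most $\frac18\log\alpha$. For $N\ge0$, put
\[
Z_N=\lambda\sum_{k\le N}x_k\alpha^k,\qquad p_N(n)=\Prob(\lfloor Z_N\rfloor=n).
\]
Fix an integer $C\ge1+\sup_k|r_k-\lambda\alpha^k|$, and let $b=a/(2C+1)$. Changing $x_k$ by one alters its probability by a factor of at least $a$. Hence
\begin{equation}\label{eq: quasi}
\max_{|i|\le C}p_N(n+r_k+i)\ge b\,p_N(n)\qquad(1\le k\le N,\ n\in\Z).
\end{equation}

For $l\in\N$, let $L=2\lceil\alpha^l/2\rceil$. Write $J_L(n)$ for the block $[jL,(j+1)L)\cap\Z$ containing $n$.

\begin{claim}\label{claim: entropy}
Let $l$ be large, and let $N_0$ be large in terms of $l$. Choose $N$ uniformly from $\{1,\dots,N_0\}$, and then choose $n$ with law $p_N$. With probability at least $1/2$, we have $p_N(n)\ge L^{-1/2}p_N(J_L(n))$.
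\end{claim}
\begin{proof}[Proof of Claim]
Let $H_N$ be the entropy of $\lfloor Z_N\rfloor$. Since $Z_0$ is integrable, $H_0<\infty$. The values of $\lfloor Z_0\rfloor,x_1,\dots,x_N$ leave at most two possibilities for $\lfloor Z_N\rfloor$, so $H_N\le Nh+O(1)$.

For $N\ge l$, the variable $Z_N/\alpha^l$ has the same law as $Z_{N-l}$. For large $l$ we have $\alpha^l\le L\le2\alpha^l$, so $\lfloor Z_N/L\rfloor$ determines $\lfloor Z_N/\alpha^l\rfloor$ up to three possibilities. Therefore
\[
\sum_np_N(n)\log\frac{p_N(J_L(n))}{p_N(n)}=H_N-H(\lfloor Z_N/L\rfloor)\le H_N-H_{N-l}+\log3.
\]
For $N<l$ the left side is at most $\log L$. On averaging over $N\le N_0$, the right side telescopes, and we obtain the bound $lh+\log3+o(1)$ as $N_0\to\infty$. This is at most $\frac14\log L$ when $l$ and $N_0$ are large. The claim follows from Markov's inequality.
\end{proof}

Let $Q$ be the shift $(Qy)_j=y_{j+1}$ on the locally compact space $\Omega=[0,1]^\Z\setminus\{0\}$. For $n\in\Z$ and $s>0$, define $y(N,n,s)\in\Omega$ by
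\[
y(N,n,s)_j=\min\{1,p_N(n+j)/s\}.
\]
Define a $Q$-invariant measure $\nu_{N_0}$ by
\[
\int\varphi\,d\nu_{N_0}=\frac1{N_0}\sum_{N=1}^{N_0}\sum_{n\in\Z}\int_0^\infty\varphi(y(N,n,s))\,ds.
\]
Then $\nu_{N_0}(y_j\ge c)=1/c$ for $0<c\le1$. Each compact subset of $\Omega$ is covered by finitely many sets $\{y_j>c\}$. So a subsequence of these measures converges vaguely to an invariant Radon measure $\nu$. Under vague limits, upper bounds persist for open sets and lower bounds persist for compact sets. In particular, $\nu(y_j>c)\le1/c$.

By \eqref{eq: quasi}, the open set $\{y_0>1/2,\ \max_{|i|\le C}y_{r_k+i}<b/2\}$ receives mass only from the terms with $N<k$. Its $\nu_{N_0}$-measure is thus at most $2k/N_0$, and it is $\nu$-null. Let $D_0=\{y_0=1\}$. Up to a null set,
\begin{equation}\label{eq: finite union}
\bigcup_kQ^{r_k}D_0\subseteq\Big\{\max_{|i|\le C}y_i\ge b/2\Big\},
\end{equation}
and the right side has finite measure.

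It remains to find a null part of $\nu$ that meets $D_0$. The restriction of $\nu_{N_0}$ to $D_0$ is the law of $y(N,n,s)$, where $N$ and $n$ are as in Claim \ref{claim: entropy} and $s$ is uniform in $(0,p_N(n)]$. With probability at least $1/4$,
\[
s\ge\tfrac12p_N(n)\ge\tfrac12L^{-1/2}p_N(J_L(n)).
\]
In that case at most $4\sqrt L$ elements $n'\in J_L(n)$ have $p_N(n')>s/2$. The block $J_L(n)$ contains all the integers of $[n,n+L/2)$ or all those of $(n-L/2,n]$. So for large $l$, the compact set
\[
K_l=\Big\{y\in D_0:\min_{\pm}\#\{0\le j<L/2:y_{\pm j}>1/2\}\le4\sqrt L\Big\}
\]
satisfies $\nu(K_l)\ge1/4$. As $\nu(D_0)<\infty$, the set $D=\limsup_lK_l$ satisfies $1/4\le\nu(D)<\infty$. For $y\in D$, the forward or the backward orbit of $y$ visits $\{y_0>1/2\}$ with lower frequency zero.

Let $Y=\bigcup_{j\in\Z}Q^jD$. Suppose $W\subseteq Y$ is invariant and $0<\nu(W)<\infty$. Then $\nu(W\cap D)>0$. By the pointwise ergodic theorem on $W$, almost every point of $W\cap D$ visits $D\subseteq\{y_0>1/2\}$ with positive frequency in both directions of time. This is a contradiction, so $(Y,\nu|_Y,Q)$ is null. By \eqref{eq: finite union}, Proposition \ref{prop: Poisson} applies to $D$, and Theorem \ref{thm: C} follows. \qed

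\end{document}
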